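\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Dinh's theorem on analytic sub-multiplicative cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dinh's theorem on the backward growth of
analytic sub-multiplicative cocycles. The level sets of the limit
function are constructed directly, with no induction on dimension, no
periodic subvarieties and no measures. The proof also shows that the
convergence is uniform.
\end{abstract}

\noindent {\bf AMS classification:} 37F, 32H

\noindent {\bf Key-words:} sub-multiplicative cocycle, invariant
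analytic set, return time

\section{Introduction} \label{section_introduction}

This note concerns the growth of Zariski upper semi-continuous cocycles
along the backward orbits of a holomorphic map. Such cocycles were
introduced by Favre \cite{Favre}, the basic example being the local
multiplicity of the iterates. Their backward growth is described by a
theorem of Dinh \cite{Dinh}, which is used to construct exceptional sets
in equidistribution problems, see e.g. \cite{Ahn}. Dinh's proof is a
descending induction on dimension, in which the irreducible components
of a level set are sorted according to their periodicity and their
growth rate. Gignac \cite{Gignac} later approached the question through
a theory of measures on Noetherian spaces, and Matsuzawa
\cite[Th.~B.8]{Matsuzawa} proved a version for rational maps. Our aim is
to derive the whole of Dinh's statement from an elementary bound on
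return times.

Throughout, $f$ is an open holomorphic self-map of an irreducible
compact complex space $X$ of dimension $k$, possibly singular, and $f^n$
is its $n$-th iterate. The image of $f$ is open and closed, so $f$ is
surjective. The {\it orbit} of a set $E\subset X$ is
$\bigcup_{n\geq 0}f^n(E)$, and $E$ is {\it invariant} if $f(E)=E$. A
function $u$ on $X$ is {\it Zariski upper semi-continuous} if all the
sets $\{u\geq t\}$ are analytic. Analytic sets are allowed to be empty.

\begin{definition} \label{def_cocycle} \rm
An {\it analytic sub-multiplicative cocycle} is a sequence
$(\kappa_n)_{n\geq 0}$ of Zariski upper semi-continuous functions from
$X$ to $[1,+\infty[$, each with minimum $1$, such that
$$\kappa_{n+m}(x)\leq \kappa_n(x)\,\kappa_m(f^n(x))
\quad\mbox{for } n,m\geq 0 \mbox{ and } x\in X.$$
It is {\it multiplicative} if equality always holds.
\end{definition}

Fix such a cocycle. Following \cite{Dinh}, put for $n\geq 1$
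$$\kappa_{-n}(x):=\max_{y\in f^{-n}(x)}\kappa_n(y).$$
We will prove the following two results, which are Theorem 1.2 and
Corollary 1.3 of \cite{Dinh}.

\begin{theorem}[Dinh] \label{th_main}
The limit $\kappa_-(x):=\lim\,[\kappa_{-n}(x)]^{1/n}$ exists at every
point $x$ of $X$. For each $\delta>1$, the set $\{\kappa_-\geq\delta\}$
is an invariant proper analytic subset of $X$, and it lies in the orbit
of $\{\kappa_n\geq\delta^n\}$ for all $n\geq 0$. In particular,
$\kappa_-$ is Zariski upper semi-continuous.
\end{theorem}

\begin{corollary}[Dinh] \label{cor_main}
The orbit of any point $x$ with $\limsup\,[\kappa_n(x)]^{1/n}\geq\delta$
meets $\{\kappa_-\geq\delta\}$. For a multiplicative cocycle, the limit
$\kappa_+:=\lim\,[\kappa_n]^{1/n}$ exists everywhere and satisfies
$\kappa_+\circ f=\kappa_+$.
\end{corollary}

The idea is to replace the individual level sets by their intersection
$$A:=\big\{x\in X:\ \kappa_n(x)\geq\delta^n \mbox{ for all } n\geq 1\big\}.$$
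Away from $A$, the cocycle grows at a rate strictly smaller than
$\delta$. So the points of $A$ have to come back to $A$ in bounded time,
and the orbit $B$ of $A$ is analytic. The level set
$\{\kappa_-\geq\delta\}$ is then $f^m(B)$ for $m$ large.

Some of the ingredients are borrowed. Points at which all the partial
averages are large appear in the lemmas of Pliss \cite{Pliss} and Peres
\cite{Peres}. Cutting an orbit into blocks of bounded length, as in
Lemma \ref{lemma_slow}, is the device used by Katznelson--Weiss
\cite{KatznelsonWeiss} and Steele \cite{Steele} to prove the
sub-additive ergodic theorem. Dinh already uses the fact that the
Noetherian property leaves a gap below $\delta$, and our final passage
from a dichotomy to the convergence is also his. What we add is the
bounded return to $A$ in Lemma \ref{lemma_return} and the resulting
description of the level sets. No result from the papers cited above is
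used in the proofs.

\section{Return times and growth of cocycles} \label{section_proof}

This section contains the proofs of Theorem \ref{th_main} and Corollary
\ref{cor_main}. We need two standard facts on compact complex spaces,
see \cite{GrauertRemmert}.
\begin{enumerate}
\item[(N)] (Noetherian property) The intersection of any family of
analytic subsets of $X$ is the intersection of a finite subfamily. In
particular, it is analytic.
\item[(R)] (Remmert's theorem) If $Z\subset X$ is analytic, then $f(Z)$
is analytic and $\dim f(Z)\leq\dim Z$.
\end{enumerate}
By (N), the set $\{\kappa_1\geq M\}$ is empty for some $M>1$. Replacing
$\kappa_0$ by $1$ changes neither the hypotheses nor the conclusions, so
we can assume that $\kappa_n\leq M^n$ for all $n\geq 0$.

Fix $\delta>1$ and define $A$ as in the introduction. It is analytic by
(N), and $A\neq X$ because $\min\kappa_1=1$.

\begin{lemma} \label{lemma_slow}
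There are an integer $N\geq 1$ and a number $1\leq\lambda<\delta$ such
that $\kappa_n(x)\leq M^N\lambda^n$ whenever the $n$ points
$x,f(x),\ldots,f^{n-1}(x)$ are all outside $A$.
\end{lemma}
\begin{proof}
The set $A$ is the intersection of the analytic sets
$\{\kappa_j\geq t^j\}$ over all pairs $(j,t)$ with $j\geq 1$ and
$1\leq t<\delta$. By (N), finitely many pairs suffice. Let $N$ be the
largest $j$ and $\lambda$ the largest $t$ among them. Then every
$x\notin A$ satisfies $\kappa_j(x)<\lambda^j$ for some $1\leq j\leq N$.

We now argue by induction on $n$. For $n\leq N$, we have
$\kappa_n\leq M^N$. For $n>N$, take $j$ as above and apply the induction
hypothesis to $f^j(x)$:
$$\kappa_n(x)\leq\kappa_j(x)\,\kappa_{n-j}(f^j(x))
\leq\lambda^j\cdot M^N\lambda^{n-j}.$$
This is the required bound.
\end{proof}

\begin{lemma} \label{lemma_return}
There is an integer $L\geq 1$ such that the set
$$B:=A\cup f(A)\cup\ldots\cup f^{L-1}(A)$$
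satisfies $f(B)\subset B$. Thus $B$ is the orbit of $A$.
\end{lemma}
\begin{proof}
Since $\lambda<\delta$, we can choose $L\geq 1$ with
$M^{N+1}\lambda^L<\delta^{L+1}$. Let $a\in A$. If
$f(a),\ldots,f^L(a)$ were all outside $A$, Lemma \ref{lemma_slow} would
give
$$\delta^{L+1}\leq\kappa_{L+1}(a)\leq M\kappa_L(f(a))\leq M^{N+1}\lambda^L,$$
contrary to the choice of $L$. So $f^j(a)\in A$ for some
$1\leq j\leq L$, and $f^L(a)\in f^{L-j}(A)\subset B$. Hence
$f^L(A)\subset B$, which gives $f(B)\subset B$.
\end{proof}

By (R), the sets $f^n(B)$ are analytic of dimension at most $\dim A<k$.
They decrease with $n$, so by (N) they are all equal to the same set
$\Sigma$ from some index $m$ on. This set $\Sigma$ is an invariant
proper analytic subset of $X$ contained in $B$.

\begin{proposition} \label{prop_dichotomy}
For every $n>m$, we have
$$\kappa_{-n}\geq M^{-L}\delta^n \ \mbox{ on } \Sigma
\qquad\mbox{and}\qquad
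\kappa_{-n}\leq M^{N+m}\lambda^n \ \mbox{ on } X\setminus\Sigma.$$
\end{proposition}
\begin{proof}
Let $x\in\Sigma=f^n(B)$. Then $x=f^n(y)$, where $y=f^j(a)$ for some
$a\in A$ and $0\leq j<L$. Therefore
$$\delta^n\leq\kappa_{j+n}(a)\leq\kappa_j(a)\,\kappa_n(y)
\leq M^L\kappa_{-n}(x).$$

Let now $x\notin\Sigma$ and $y\in f^{-n}(x)$. For $0\leq i\leq n-m$, the
point $f^i(y)$ is outside $A$, since otherwise $x$ would be in
$f^{n-i}(B)=\Sigma$. By Lemma \ref{lemma_slow},
$$\kappa_n(y)\leq M^m\kappa_{n-m}(y)\leq M^{N+m}\lambda^n.$$
It remains to take the maximum over $y$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{th_main}.}
By Proposition \ref{prop_dichotomy}, we have
$$\liminf\,[\kappa_{-n}]^{1/n}\geq\delta \ \mbox{ on }\Sigma
\qquad\mbox{and}\qquad
\limsup\,[\kappa_{-n}]^{1/n}<\delta \ \mbox{ on } X\setminus\Sigma.$$
So at a given point, no number $\delta>1$ lies strictly between the
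lower and the upper limit. Both limits are in $[1,M]$, hence they are
equal and $\kappa_-$ exists. The same inequalities now give
$\{\kappa_-\geq\delta\}=\Sigma$. This invariant proper analytic set lies
in the orbit of $A$, and $A\subset\{\kappa_n\geq\delta^n\}$ for all
$n\geq 0$. Finally, $\{\kappa_-\geq t\}=X$ for $t\leq 1$, so $\kappa_-$
is Zariski upper semi-continuous.
\hfill $\square$

\bigskip

\noindent
{\bf Proof of Corollary \ref{cor_main}.}
The first assertion is trivial for $\delta\leq 1$, so let $\delta>1$. If
the orbit of $x$ avoids $A$, then
$\limsup\,[\kappa_n(x)]^{1/n}<\delta$ by Lemma \ref{lemma_slow}.
Otherwise, $f^j(x)\in A$ for some $j$, and $f^{j+m}(x)$ belongs to
$\Sigma=\{\kappa_-\geq\delta\}$. This proves the first assertion.

For a multiplicative cocycle, the second case also gives
$\kappa_{j+n}(x)\geq\kappa_n(f^j(x))\geq\delta^n$, hence
$\liminf\,[\kappa_n(x)]^{1/n}\geq\delta$. Again no $\delta>1$ separates
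the lower limit from the upper one, so $\kappa_+$ exists. Its invariance
follows from $\kappa_{n+1}=\kappa_1\cdot(\kappa_n\circ f)$.
\hfill $\square$

\begin{remark} \rm
The convergence in Theorem \ref{th_main} is uniform on $X$. Indeed, fix
$\theta>1$ and an integer $r$ with $\theta^r>M$, and apply Proposition
\ref{prop_dichotomy} to $\delta=\theta,\ldots,\theta^r$. Since also
$\kappa_{-n}\geq 1$, we obtain a constant $C$ such that, for $n$ large
and $0\leq i<r$,
$$C^{-1}\theta^{in}\leq\kappa_{-n}\leq C\theta^{(i+1)n}
\quad\mbox{on}\quad\{\theta^i\leq\kappa_-<\theta^{i+1}\}.$$
These sets cover $X$. So the quotient $[\kappa_{-n}]^{1/n}/\kappa_-$ is
everywhere between $(C^{1/n}\theta)^{-1}$ and $C^{1/n}\theta$, and
$\theta$ can be taken arbitrarily close to $1$.
\end{remark}

\section{Cocycles over meromorphic maps} \label{section_meromorphic}

The proofs above use very little of the complex structure. They apply,
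with closed sets in place of analytic sets, to any surjective self-map
of an irreducible Noetherian space which sends proper closed sets to
proper closed sets. Indeed, the dimension served only to show that
$B\neq X$, and under these hypotheses $B$ is a finite union of proper
closed sets.

This covers the extension to meromorphic maps stated in
\cite[Section 3]{Dinh}. Let $f$ be a dominant meromorphic self-map of a
connected compact K\"ahler manifold $X$ of dimension $k$. Let
$\pi_1,\pi_2:\Gamma\to X$ be the projections of its graph, and write
$f(E):=\pi_2(\pi_1^{-1}(E))$ and $f^{-1}(E):=\pi_1(\pi_2^{-1}(E))$. As in
\cite{Dinh}, let $\widetilde X$ be the complement of an at most
countable union of proper analytic sets, such that both projections have
finite fibers over $\widetilde X$ and
$f^{-1}(\widetilde X)=f(\widetilde X)=\widetilde X$. Then $f$ induces a
surjective self-map of $\widetilde X$.

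By Baire's theorem, $\widetilde X$ is dense in $X$. So it is irreducible
and Noetherian for the induced Zariski topology. If $Z$ is a proper
analytic subset of $X$, then $\pi_1^{-1}(Z)$ is a proper analytic subset
of $\Gamma$, which is irreducible of dimension $k$. By Remmert's
theorem, $f(Z)$ is analytic of dimension less than $k$. The total
invariance of $\widetilde X$ gives
$f(Z\cap\widetilde X)=f(Z)\cap\widetilde X$, and this is a proper closed
subset of $\widetilde X$. Therefore Theorem \ref{th_main} and Corollary
\ref{cor_main} hold for cocycles over $f:\widetilde X\to\widetilde X$.

\end{document}
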